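\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of well-posedness for weak solutions]
{A short proof of well-posedness for weak solutions of non-homogeneous
fractional diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kian and Yamamoto on weak solutions,
$L^r$ in time, of fractional diffusion equations whose boundary values,
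initial values and source term have negative Sobolev order. The solution is
a single integral which converges absolutely in the solution space. One
inequality gives the estimate, and Cauchy's formula gives the equation. All
orders $0<\alpha<2$ and all data are treated together, without
Mittag-Leffler functions or bounds on solution operators. We also show that
the exponent originally stated for the initial velocity must be corrected
when $1<\alpha<1+1/r$, and that our correction is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}

We work in a bounded domain $\Omega\subset\R^d$, $d\geq2$, with outward unit
normal $\nu$, and we consider the operators
$$
\cA h=-\sum_{i,j=1}^d\pd_{x_i}(a_{i,j}\pd_{x_j}h)+qh,\qquad
\tau_0h=h|_{\pd\Omega},\qquad
\tau_1h=\sum_{i,j=1}^da_{i,j}\nu_i\,\pd_{x_j}h|_{\pd\Omega}.
$$
The matrix $(a_{i,j}(x))$ is real, symmetric and uniformly positive definite.
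The potential $q$ and a density $\rho$ are bounded from above and below by
positive constants. We fix
$$
\chi\in\{0,1\},\qquad\theta\geq\tfrac12,\qquad
\kappa=\tfrac\theta2-\tfrac14,\qquad k=1+\lceil\kappa\rceil,
$$
and make the smoothness assumption of \cite{KY}:
\begin{equation}\tag{$H_k$}
\pd\Omega\in C^{2k},\qquad a_{i,j},\,\rho\in C^{2k-1}(\overline\Omega),\qquad
q\in W^{2k-2,\infty}(\Omega).
\end{equation}
Given $0<\alpha<2$ and $0<T<\infty$, the problem to be solved is
\begin{equation}\label{ibvp}
\left\{\begin{array}{rcll}
\rho\,\pd_t^\alpha u+\cA u&=&F&\text{in }(0,T)\times\Omega,\\
\tau_\chi u&=&f&\text{on }(0,T)\times\pd\Omega,\\
\pd_t^mu(0,\cdot)&=&u_m&\text{in }\Omega,\quad0\leq m<\alpha,
\end{array}\right.
\end{equation}
where $\pd_t^\alpha$ is the Caputo derivative. The index $m$ always runs over
the integers with $0\leq m<\alpha$, so $u_1$ is present only if $\alpha>1$.

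\subsection{Motivations and a short bibliographical review}

Problem \eqref{ibvp} is a model of anomalous diffusion, and rough boundary
values arise in the associated control and inverse problems. For $f=0$,
Sakamoto and Yamamoto \cite{SY} solved it by eigenfunction expansions.
Non-zero Dirichlet data which are $L^2$ in time were treated by transposition
in \cite{Fu,Y}. Kian and Yamamoto \cite[Theorem 1.3]{KY} then allowed all the
data to be non-zero and of negative order, with any time exponent
$1\leq r<\infty$. This is the theorem that we reprove. We quote it from the
arXiv version of \cite{KY}, and we do not discuss the results of that article
on strong solutions.

The proof in \cite{KY} writes the solution as three or four series of
Mittag-Leffler functions. It shows that they converge, using the decay
estimate \cite[Theorem 1.6]{P}, estimates them again on the half-line, and
computes their Laplace transforms term by term. Expansions are also used in
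the recent work \cite{MM} on boundary data in $L^2$.

A second approach defines solution operators by contour integrals, bounds them
for each $t$ on a contour depending on $t$, and inserts them into Duhamel's
formula \cite{KSY,K}. The closest result of this kind is due to Floridia,
G\"olgeleyen and Yamamoto \cite[Theorem 2.1]{FGY}. It gives an analogous
estimate for abstract equations in Banach spaces when $0<\alpha<1$ and
$1<r<\infty$. For $1<r<\infty$ there is also the deeper theory of maximal
regularity \cite{Z}. Finally, the Yosida approximation is used in \cite{CGY}
to construct solutions for $0<\alpha<1$ and $r=2$, without a source term.

\subsection{Definition of solutions}

Let $A$ be the self-adjoint realization of $\rho^{-1}\cA$ in
$L^2(\Omega;\rho\,dx)$ with the boundary condition $\tau_\chi h=0$. It has
eigenvalues $0<\lambda_1\leq\lambda_2\leq\cdots\to\infty$ and an orthonormal
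basis of real eigenfunctions $\varphi_n$. For $s\in\R$ we write
$$
X_s=D(A^s),\qquad
\norm{h}_s^2=\sum_{n\geq1}\lambda_n^{2s}|\langle h,\varphi_n\rangle|^2,
$$
where $X_{-s}$ is the dual of $X_s$. Spaces are complex and duality brackets
are bilinear.

The definition of a solution rests on two classical facts, valid under
$(H_k)$. By elliptic regularity \cite[Theorem 2.5.1.1]{Gr} and interpolation,
$X_{\kappa+1}$ embeds continuously into
$H^{2\kappa+2}(\Omega)=H^{\theta+3/2}(\Omega)$. By the trace theorem
\cite[Section 1.5.1]{Gr}, $\tau_{1-\chi}$ is bounded from
$H^{\theta+3/2}(\Omega)$ to $H^{\theta+\chi}(\pd\Omega)$. Hence the transposed
operator
$$
B:H^{-\theta-\chi}(\pd\Omega)\to X_{-\kappa-1},\qquad
\langle Bh,\psi\rangle=(-1)^{\chi+1}\langle h,\tau_{1-\chi}\psi\rangle
\quad(\psi\in X_{\kappa+1}),
$$
is bounded. Let $\mu\geq0$, $\Phi\in X_{-\kappa-1}$ and
$h\in H^{-\theta-\chi}(\pd\Omega)$. An element $y\in X_{-\kappa}$ solves
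$\rho^{-1}\cA y+\mu y=\Phi$, $\tau_\chi y=h$ \emph{by transposition} if
\begin{equation}\label{trans}
\langle y,G\rangle=\langle\Phi+Bh,(A+\mu)^{-1}G\rangle
\qquad\text{for all }G\in X_\kappa.
\end{equation}
As $A$ is symmetric, this means precisely that $y=(A+\mu)^{-1}(\Phi+Bh)$.

We extend $f$ and $F$ by zero for $t>T$ and write
$\cL v(p)=\int_0^\infty e^{-pt}v(t)\,dt$. The following is
\cite[Definition 1.1]{KY}.

\begin{defn}\label{def}
Suppose that $f\in L^1(0,T;H^{-\theta-\chi}(\pd\Omega))$,
$\rho^{-1}F\in L^1(0,T;X_{-\kappa-1})$ and $u_m\in X_{-\kappa-1}$. A weak
solution of \eqref{ibvp} is the restriction to $(0,T)$ of a function $v$ such
that, for some $\eps>0$ and all $p>0$,
\begin{enumerate}
\item[(i)] $e^{-pt}v\in L^1(0,\infty;X_{-\kappa-\eps})$;
\item[(ii)] $y=\cL v(p)$ belongs to $X_{-\kappa}$ and solves by transposition
\begin{equation}\label{bvp}
\rho^{-1}\cA y+p^\alpha y=\cL(\rho^{-1}F)(p)+\sum_mp^{\alpha-1-m}u_m,\qquad
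\tau_\chi y=\cL f(p).
\end{equation}
\end{enumerate}
\end{defn}

\subsection{Well-posedness for weak solutions}

For $1\leq r<\infty$ and $\eps\geq0$ we put
$$
\gamma_m=\frac{m+1/r}{\alpha},\qquad\beta_m(\eps)=\min\{\gamma_m,1+\eps\}.
$$

\begin{thm}\label{main}
Let $0<\alpha<2$ and $1\leq r<\infty$, assume $(H_k)$, and let
$$
f\in L^r(0,T;H^{-\theta-\chi}(\pd\Omega)),\quad
\rho^{-1}F\in L^r(0,T;X_{-\kappa-1}),\quad
u_m\in X_{-\kappa-\beta_m(0)}.
$$
Then \eqref{ibvp} has exactly one weak solution $u$. For every $\eps>0$, it
belongs to $L^r(0,T;X_{-\kappa-\eps})$ and satisfies
\begin{equation}\label{est}
\begin{aligned}
\norm{u}_{L^r(0,T;X_{-\kappa-\eps})}\leq C_\eps\Big(
&\norm{f}_{L^r(0,T;H^{-\theta-\chi}(\pd\Omega))}
+\norm{\rho^{-1}F}_{L^r(0,T;X_{-\kappa-1})}\\
&+\sum_m\norm{u_m}_{-\kappa-\beta_m(\eps)}\Big),
\end{aligned}
\end{equation}
with $C_\eps$ independent of the data.
\end{thm}

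Let us compare this statement with \cite[Theorem 1.3]{KY}.\footnote{The
exponent $-\frac\theta2-\frac32$ in the hypothesis on $F$ there is a misprint.
The definition of solutions and both estimates in \cite{KY} have
$-\frac\theta2-\frac34=-\kappa-1$.}
For $\alpha<1$, the exponent $\beta$ of \cite{KY} is $\beta_0(0)$. Since
$\beta_0(0)\leq\beta_0(\eps)$, our estimate implies theirs. For $\alpha>1$,
the hypothesis and the estimate are stated in \cite{KY} with the spaces
$X_{-\kappa-\gamma_m}$. Here $\gamma_0<1$, so there is no difference for
$u_0$. If $\gamma_1\leq1$, there is none for $u_1$ either.

There remains the case $\gamma_1>1$, that is, $1<\alpha<1+1/r$. Theorem
\ref{main} then covers every $u_1$ admitted by Definition \ref{def}, and
\eqref{est} is the estimate of \cite{KY} whenever $\gamma_1\leq1+\eps$. Beyond
these limits the statement of \cite{KY} fails, as the next result shows on
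taking $\gamma=\gamma_1$.

\begin{prop}\label{sharp}
Let $1<\alpha<2$, $1\leq r<\infty$, $\gamma>1$, and let $f$, $F$, $u_0$ vanish.
\begin{enumerate}
\item[(a)] If $u_1\in X_{-\kappa-\gamma}\setminus X_{-\kappa-1}$, then
\eqref{bvp} has no solution in $X_{-\kappa}$, even if \eqref{trans} is tested
only against eigenfunctions.
\item[(b)] If $0<\eps<\gamma-1$, there is no constant $C$ such that
$\norm{u}_{L^r(0,T;X_{-\kappa-\eps})}\leq C\norm{u_1}_{-\kappa-\gamma}$ for all
eigenfunctions $u_1$.
\end{enumerate}
\end{prop}

\subsection{Comments about our results}

We obtain the solution as a superposition of solutions of the ordinary
differential equations $w'=zw+g$, and we take the norm in time \emph{before}
integrating in $z$. The only function of $t$ whose norm has to be computed is
then an exponential. The thresholds $\eps>0$ and $\gamma_m$ appear as the
conditions for a power of $|z|$ to be integrable at infinity.

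This removes the central step of both the series method and the Duhamel
method, namely the pointwise bounds for Mittag-Leffler functions or solution
operators. We neither prove nor cite such bounds. The contour consists of two
fixed rays, and no case distinction in $\alpha$ or $r$ is needed. Moreover, the
integral converges in a space on which the Laplace transform is continuous.
Thus one inequality gives the convergence, the estimate \eqref{est}, condition
(i), and the interchange of integrals needed for (ii). Besides the two facts
which give the definition its meaning, we use only the inequalities of H\"older
and Young, Cauchy's formula and the injectivity of $\cL$.

The ingredients are classical. Estimating an integral of two resolvents in a
space of functions of time is the method of Da Prato and Grisvard \cite{DG},
applied to fractional equations in \cite{CGL}. Superpositions of solutions of
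$w'=zw+g$ underlie Lubich's convolution quadrature \cite{Lu}, and formulas of
the type \eqref{v} are used for numerical purposes by McLean and Thom\'ee
\cite{MT}. Turning a boundary value into a source by means of $B$ is standard
in control theory \cite[Chapter 10]{TW}, and it appears in terms of Fourier
coefficients in \cite[Section 2]{KY}. Our contribution is the arrangement
which obtains the whole theorem from one such integral, together with
Proposition \ref{sharp}.

\subsection{Outline}

Section 2 contains the complete proof of Theorem \ref{main}. Proposition
\ref{sharp}, which plays no role in that proof, is established in Section 3.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminary lemma}

Since $\alpha<2$, we can fix $\omega\in(\pi/2,\pi)$ with $\alpha\omega<\pi$.
Using principal powers, we set
$$
S=\{z\in\C\setminus\{0\}:|\arg z|\leq\omega\},\qquad R(z)=(A+z^\alpha)^{-1}.
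$$
The boundary $\pd S$ is oriented from $\infty e^{-i\omega}$ through $0$ to
$\infty e^{i\omega}$. Constants $C$ never depend on $z$ or on the data.

\begin{lem}\label{res}
Let $\eta\in\R$ and $0\leq s\leq1$. The operator $R(z):X_{\eta-s}\to X_\eta$
is holomorphic in $z$ near $S$, and
$$
\norm{R(z)h}_\eta\leq C(1+|z|)^{\alpha(s-1)}\norm{h}_{\eta-s},\qquad z\in S.
$$
\end{lem}

\begin{proof}
Let $\lambda\geq\lambda_1$. The angle between $\lambda$ and $z^\alpha$ is at
most $\alpha\omega<\pi$. Projecting on its bisector, we get
$|\lambda+z^\alpha|\geq\cos(\alpha\omega/2)(\lambda+|z|^\alpha)$, whence
$$
\frac{\lambda^s}{|\lambda+z^\alpha|}\leq C(\lambda+|z|^\alpha)^{s-1}
\leq C(1+|z|)^{\alpha(s-1)}.
$$
Taking $\lambda=\lambda_n$ gives the bound. Holomorphy follows from the Neumann
series, as for any resolvent.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $0<\alpha<2$}

We collect the data into
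$$
g=\rho^{-1}F+Bf\in L^r(0,\infty;X_{-\kappa-1}),\qquad
b(z)=\sum_mz^{\alpha-1-m}u_m\in X_{-\kappa-1}.
$$

\textbf{Step 1. Uniqueness.} Since $R(p)$ maps $X_{-\kappa-1}$ into
$X_{-\kappa}$, formula \eqref{trans} shows that condition (ii) is equivalent to
\begin{equation}\label{lap}
\cL v(p)=R(p)\big(b(p)+\cL g(p)\big),\qquad p>0.
\end{equation}
The Laplace transform is injective, so at most one $v$ satisfies (i) and (ii).

\medskip
\textbf{Step 2. Construction and estimate.} We define
\begin{equation}\label{v}
v=\frac1{2\pi i}\int_{\pd S}R(z)w_z\,dz,\qquad
w_z(t)=e^{zt}b(z)+\int_0^te^{z(t-t')}g(t')\,dt'.
\end{equation}
We claim that, for all $\sigma,\eps>0$, this integral converges absolutely in
the Banach space $Y_{\sigma,\eps}$ with norm
$\norm{e^{-\sigma t}v}_{L^r(0,\infty;X_{-\kappa-\eps})}$.

On $\pd S$ we have $\operatorname{Re}z=-|z||\cos\omega|$. Hence, for
$\ell\in\{1,r\}$,
\begin{equation}\label{exp}
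\norm{e^{(z-\sigma)t}}_{L^\ell(0,\infty)}
=\big(\ell\sigma+\ell|z||\cos\omega|\big)^{-1/\ell}
\leq C_\sigma(1+|z|)^{-1/\ell}.
\end{equation}
By dominated convergence, these exponentials depend continuously on $z$ in
$L^\ell$. So the integrand in \eqref{v} is a continuous
$Y_{\sigma,\eps}$-valued function of $z\neq0$.

We apply Lemma \ref{res} with $\eta=-\kappa-\eps$, using the exponent
$$
s=\max\{0,1-\eps\}\ \text{ for }g,\qquad
s_m=\max\{0,\beta_m(\eps)-\eps\}\ \text{ for }u_m.
$$
These numbers lie in $[0,1]$, and we have $\eta-s\leq-\kappa-1$ and
$\eta-s_m\leq-\kappa-\beta_m(\eps)$. For the convolution we use Young's
inequality and \eqref{exp} with $\ell=1$, and for the other terms \eqref{exp}
with $\ell=r$. This gives
\begin{equation}\label{key}
\begin{aligned}
\norm{R(z)w_z}_{Y_{\sigma,\eps}}\leq{}&
C_\sigma(1+|z|)^{\alpha(s-1)-1}\norm{g}_{L^r(0,T;X_{-\kappa-1})}\\
&+C_\sigma\sum_m|z|^{\alpha-1-m}(1+|z|)^{\alpha(s_m-1)-1/r}
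\norm{u_m}_{-\kappa-\beta_m(\eps)}.
\end{aligned}
\end{equation}
The right-hand side is integrable near $z=0$ because $m<\alpha$. At infinity,
its terms are of order
$$
|z|^{-1-\alpha(1-s)}\qquad\text{and}\qquad|z|^{-1-\alpha(\gamma_m-s_m)},
$$
which are integrable because $s<1$ and $s_m<\gamma_m$. This proves the claim.

Any two of the spaces $Y_{\sigma,\eps}$ embed continuously into a third, so
$v$ does not depend on $\sigma$ or $\eps$. Integrating \eqref{key} with
$\sigma=1/T$ and recalling that $B$ is bounded, we obtain \eqref{est} for
$u=v|_{(0,T)}$.

\medskip
\textbf{Step 3. The equation.} Fix $p>0$. By H\"older's inequality,
$$
\norm{e^{-pt}w}_{L^1(0,\infty;X_{-\kappa-1})}\leq C_p\norm{w}_{Y_{p/2,1}},
\qquad w\in Y_{p/2,1}.
$$
Thus $v$ satisfies (i) with $\eps=1$, and the bounded map $w\mapsto\cL w(p)$
passes under the integral in \eqref{v}. The Laplace transform of $e^{zt}$ is
$(p-z)^{-1}$, so
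$$
\cL v(p)=\frac1{2\pi i}\int_{\pd S}\frac{H(z)}{p-z}\,dz,\qquad
H(z)=R(z)\big(b(z)+\cL g(p)\big).
$$
By Lemma \ref{res} with $s=0$, the $X_{-\kappa-1}$-valued function $H$ is
holomorphic near $S$, and in $S$ it satisfies
$$
H(z)=O(|z|^{-\alpha}+|z|^{-1})\ \text{ as }z\to\infty,\qquad
zH(z)\to0\ \text{ as }z\to0.
$$
Apply Cauchy's formula on $S\cap\{\delta\leq|z|\leq1/\delta\}$ and let
$\delta\to0$. By these two properties, the integrals over the circular arcs
tend to zero. Since $\pd S$ runs clockwise around $p$, we find
$\cL v(p)=H(p)$. This is \eqref{lap}, and the theorem is proved.\qed

\section{Proof of Proposition \ref{sharp}}

\textbf{Proof of (a).} Suppose that $y\in X_{-\kappa}$ solves \eqref{bvp}.
Taking $G=\varphi_n$ in \eqref{trans}, we get
$$
p^{\alpha-2}\langle u_1,\varphi_n\rangle
=(\lambda_n+p^\alpha)\langle y,\varphi_n\rangle,\qquad n\geq1.
$$
This forces $u_1\in X_{-\kappa-1}$, contrary to the assumption.

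\medskip
\textbf{Proof of (b).} Let $u_1=\varphi_n$. By \eqref{v}, we have
$v(t)=y_n(t)\varphi_n$ for a scalar function $y_n$, and \eqref{lap} reads
$(1+\lambda_np^{-\alpha})\cL y_n(p)=p^{-2}$. By the injectivity of $\cL$,
$$
y_n(t)+\frac{\lambda_n}{\Gamma(\alpha)}\int_0^t(t-t')^{\alpha-1}y_n(t')\,dt'=t
\qquad\text{for a.e. }t>0.
$$
Young's inequality now gives
$$
\norm{t}_{L^r(0,T)}\leq
\Big(1+\frac{\lambda_nT^\alpha}{\Gamma(\alpha+1)}\Big)\norm{y_n}_{L^r(0,T)}.
$$
Hence $\norm{y_n}_{L^r(0,T)}\geq c\lambda_n^{-1}$ with $c>0$ independent of
$n$, and
$$
\frac{\norm{u}_{L^r(0,T;X_{-\kappa-\eps})}}{\norm{u_1}_{-\kappa-\gamma}}
=\lambda_n^{\gamma-\eps}\norm{y_n}_{L^r(0,T)}
\geq c\,\lambda_n^{\gamma-1-\eps}.
$$
The last quantity tends to infinity when $\eps<\gamma-1$.\qed

\end{document}
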